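# Stable Data Domains and the Complementation of Unambiguous Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine over which data domains unambiguous register automata can be complemented. The criterion is *stability*, that is, the absence of a definable order on tuples. We show that (i) over every stable ω-categorical domain, the complement of an unambiguous register automaton is recognized by a register automaton, (ii) this fails over every unstable domain that is homogeneous in a finite relational signature, and (iii) unambiguous fresh-register automata can be complemented effectively. The last result yields a Boolean class with decidable inclusion that contains both session automata and unambiguous register automata. The positive results come from one theorem on layered graphs, which assumes no symmetry. It also shows that (iv) unambiguous finite automata whose conflict graphs exclude a fixed half-graph can be complemented with polynomially many states.

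## 1 Introduction

Register automata [10] and fresh-register automata [18] are not closed under complement, and their inclusion problem is undecidable. Bollig, Habermehl, Leucker, and Monmege [4] obtained a robust subclass, *session automata*. These accept only words in which boundedly many data values are in use at a time, so they are incomparable with register automata. One would like a robust class that contains both kinds of behavior, and a reason why it is robust.

Unambiguity is a natural candidate. Colcombet [5] stated complementation and separation properties of unambiguous register automata for which, to our knowledge, no proof has appeared; see [14] for the status of separation. Inclusion is decidable for these automata [12, 2], but the algorithms do not construct a complement. Without guessing, a language and its complement are both recognized by register automata only if the language is deterministic [11]. A complement must therefore be allowed to guess values.

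The difficulty is already visible over finite alphabets. If the input is split once, a short dialogue between the two halves decides whether an unambiguous automaton accepts. This is Yannakakis's protocol [19], and an analogue for data words is given in [3]. An automaton for the complement, however, needs one certificate that is small at *all* positions. For unambiguous finite automata, the known upper bound is exponential [9] and superpolynomial lower bounds are known [15, 7]. Göös, Kiefer, and Yuan [7] ask whether upper bounds for protocols can be adapted to automata.

In this paper, we show that such certificates exist whenever the conflicts between runs contain no large half-graph. Consequently, unambiguous register automata can be complemented over every stable ω-categorical domain, for instance over pure equality, nested data, and vector spaces over finite fields. Conversely, half-graphs can be used to defeat all small certificates. For domains that are homogeneous in a finite relational signature, this gives an exact classification. Since the positive argument assumes no symmetry, it also applies to automata that test global freshness, and to finite automata.

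The complements that we construct are nondeterministic, and we do not claim that they are unambiguous. The constants in the positive results are computable, but we give no explicit bound.

Our tools are the rank and the definability of types from local stability theory [16, 13]. The induction over blocks of the input is in the spirit of Simon's factorization forests [17].

**Outline.** Section 2 introduces the automata and recalls stability. Section 3 presents the main tool, a theorem on cuts in layered graphs. Section 4 derives the closure properties. Section 5 treats unstable domains.

## 2 Data Words, Automata, and Stability

A *data domain* is a countably infinite ω-categorical structure with universe $D$. In such a structure, a relation is first-order definable without parameters if, and only if, it is invariant under automorphisms. A *data word* is an element of $(\Sigma\times D)^*$, where $\Sigma$ is finite.

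**Definition 2.1 (Register Automaton, cf. [10, 1]).** A *register automaton* has finitely many states $s$, each with a number $k_s$ of registers. A *configuration* is a pair $(s,\bar d)$ with $\bar d\in D^{k_s}$. The initial configurations, the final configurations, and the transition relation are definable without parameters. The automaton is *unambiguous* if no word has two accepting runs.

Note that a transition may guess values that it has not read.

**Definition 2.2 (Fresh-Register Automaton, cf. [18]).** A *fresh-register automaton* is defined likewise, by quantifier-free formulas over equality and a unary predicate $H$. The predicate denotes the *history*, which is the set of values read so far, not counting the current letter.

**Example 2.3.** Deterministic fresh-register automata are unambiguous. So is the canonical session automaton of [4]: it is symbolically deterministic and accepts only symbolic normal forms, and every data word has one normal form. An unambiguous register automaton recognizes the words whose last value occurred earlier with label $a$, by guessing that value at the start.

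**Definition 2.4 (Stability).** A relation $E\subseteq P\times Q$ is *$h$-stable* if there are no $p_1,\dots,p_h$ and $q_1,\dots,q_h$ that satisfy either of the patterns
$$E(p_i,q_j)\iff i\le j\qquad\text{and}\qquad E(p_i,q_j)\iff i>j .$$
We call these patterns *half-graphs*. A domain is *stable* if every definable relation between tuples is $h$-stable for some $h$.

The dense order and the random graph are unstable.

We call elements of $P$ *rows* and elements of $Q$ *columns*. The neighborhood of a row is $N(p)=\{q\mid E(p,q)\}$, and $N(q)$ is defined likewise. The following notions apply to both sides.

- A set of rows has *size at most $K$* if it is a Boolean combination of $K$ sets $N(q)$. It is *basic* if this holds for some $K$.
- A *type* of rows is an ultrafilter $a$ of basic sets. We put $N(a)=\{q\mid N(q)\in a\}$. Every row determines a type.
- Nonempty sets have *rank* at least $0$, and the empty set has rank $-1$. A set $L$ has rank at least $d+1$ if, for some $q$, both $L\cap N(q)$ and $L\setminus N(q)$ have rank at least $d$.

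**Lemma 2.5.** *For every $h$, there are $d_0,k_0$ such that the following holds for all $h$-stable $E$, types $a$ of rows, and types $b$ of columns.*

1. *All ranks are at most $d_0$.*
2. *$N(a)$ has size at most $k_0$.*
3. *$N(b)\in a$ if, and only if, $N(a)\in b$. We then write $E(a,b)$.*
4. *If every member of $a$ meets $V\subseteq P$, then $N(a)$ is contained in a union of at most $h$ sets $N(p)$ with $p\in V$. It also contains an intersection of at most $h$ such sets.*

*Proof.* These facts are standard [16, 13]. For (1), see [8, Lemma 6.7.9].

For (2), choose rows $p_i$ and columns $q_i\in N(a)$, $q'_i\notin N(a)$ in turn. Let $p_i$ agree with $a$ on all earlier columns, and let $q_i,q_i'$ agree on $p_1,\dots,p_i$. This is possible until $N(a)$ is a Boolean combination of the $N(p_i)$. Color $j<i$ by the value of $E(p_j,q_i)$. By Ramsey's theorem, a long sequence contains a half-graph, using either the $q_i$ or the $q'_i$.

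For (3), suppose $N(a)\in b$ and $N(b)\notin a$. Choose in turn $p_i\notin N(b)$ adjacent to all earlier columns, and $q_i\in N(a)$ adjacent to none of $p_1,\dots,p_i$. This gives a half-graph. The converse is symmetric.

For (4), choose $q_i\in N(a)$ outside $N(p_1)\cup\dots\cup N(p_{i-1})$, and then $p_i\in V$ adjacent to $q_1,\dots,q_i$. Stability stops this process within $h$ rounds. For the second claim, complement $E$. ∎

## 3 Cuts in Stable Systems

We study two layered graphs that jointly preserve a relation. If the relation holds at the start and fails at the end, then one of the graphs has no path from start to end. We show that, under stability, this has a small certificate.

### 3.1 Systems and Cuts

**Definition 3.1.** A *system* consists of relations $E_t\subseteq P_t\times Q_t$ for $0\le t\le n$, a graph $A$ with edges from $P_{t-1}$ to $P_t$, and a graph $B$ with edges from $Q_{t-1}$ to $Q_t$. We require that $E_{t-1}(p,q)$ implies $E_t(p',q')$ for all edges $p\to p'$ of $A$ and $q\to q'$ of $B$. The system is *$h$-stable* if every $E_t$ is.

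A sequence of sets $U_t\subseteq P_t$, indexed by an interval of times, is *closed* if every edge of $A$ within the interval that starts in the sequence ends in it. A *$K$-cut* of $A$ is a closed sequence of sets of size at most $K$. Cuts of $B$ are defined likewise. A cut goes *from* its first set *to* its last set. On an interval of positive length, we may shrink the first set and enlarge the last one.

**Theorem 3.2.** *From $h$, one can compute $K$ with the following property. In every finite $h$-stable system, if $E_0(p,q)$ holds and $E_n(p',q')$ fails, then $A$ has a $K$-cut with $p\in U_0$ and $p'\notin U_n$, or $B$ has a $K$-cut with $q\in U_0$ and $q'\notin U_n$.*

We use two symmetries. We may swap $A$ and $B$. We may also pass to the *dual* system by reversing time and complementing every $E_t$. The cuts of the dual system are the complements of the original cuts.

### 3.2 Types and Good Intervals

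To avoid a long hierarchy of constants, we work in a nonstandard model of Peano arithmetic. Until the end of Section 3, $h$ is standard, and systems, sets, and sequences are *internal*, that is, finite objects coded in the model. Types are external. A *cut* is a $K$-cut for some standard $K$. We use overspill in the following form.

> **(O)** If every element of an internal set satisfies an internal condition $\varphi(K)$ for some standard $K$, then these witnesses can be chosen below one standard bound.

A cut *contains* a type $a$ if its first set belongs to $a$. It *avoids* $a'$ if its last set does not belong to $a'$. For fixed $a$, whether a $K$-cut contains $a$ is an internal condition, because it is determined by the basic set $N(a)$.

For types at times $s\le t$, write $a\preceq a'$ if no cut on $[s,t]$ contains $a$ and avoids $a'$. This relation is transitive, and it shrinks when edges are deleted. For a sequence of sets $Z$, let $A_Z$ be the graph of those edges of $A$ that have both ends in $Z$.

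**Lemma 3.3.**

1. *If $a\preceq a''$, then at every intermediate time there is $a'$ with $a\preceq a'\preceq a''$.*
2. *Let $X,X'$ be basic sets at times $s<t$. There is a cut from $X$ to $X'$ if, and only if, $X\in a$ and $a\preceq a'$ imply $X'\in a'$. Likewise, some cut contains a given $a$ and ends in $X'$ if, and only if, $a\preceq a'$ implies $X'\in a'$.*
3. *Let $a\preceq a'$ and let $U$ be a cut. If $U$ contains $a$, then $a\preceq a'$ holds in $A_U$. If $U$ avoids $a'$, then $a\preceq a'$ holds after deleting all edges that meet $U$.*

*Proof.* Cuts are closed under finite unions and intersections. For (1), consider the last sets of cuts that contain $a$, and the first sets of cuts that avoid $a''$, both at the given time. No set of the first kind is included in one of the second kind. Hence some ultrafilter contains all of the former and none of the latter. Claim (2) is compactness of the space of types. For (3), a cut of the smaller graph becomes a cut of $A$ when it is intersected, respectively united, with $U$. ∎

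**Definition 3.4.** An interval is *good* if, on each of its subintervals, $a\preceq a'$, $b\preceq b'$, and $E(a,b)$ imply $E(a',b')$.

By Lemma 3.3(2), this says that $a\preceq a'$ implies that $B$ has a cut from $N(a)$ to $N(a')$. Goodness is invariant under both symmetries and survives the deletion of edges. By Lemma 3.3(1), the union of two adjacent good intervals is good.

A single step is good. Indeed, every edge $q\to q'$ of $B$ gives a cut $(N(q),N(q'))$ of $A$. So, if $a\preceq a'$, then $(N(a),N(a'))$ is a cut of $B$.

Our aim is to show that all intervals are good, including those of nonstandard length.

### 3.3 Stations

A *cell* is a nonempty basic set $L$ at a specified time. A set $X$ is *$K$-small in $L$* if $X\cap L$ is covered by at most $K$ sets of the form $L\cap N(q)$ or $L\setminus N(q)$, each of smaller rank than $L$. It is *small* if this holds for some standard $K$. For a sequence of sets, smallness refers to its member at the time of $L$.

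Every column has a side on which $L$ loses rank. Therefore:
$$\text{if $X$ has size at most $K$, then $X$ or its complement is $K$-small in $L$.}\tag{1}$$

Put $\mathrm{high}(L)=\{q\mid L\cap N(q)\text{ has the same rank as }L\}$. If $L$ is not small in itself, then the basic sets whose complements are small in $L$ form a type $\gamma_L$, and $N(\gamma_L)=\mathrm{high}(L)$.

Let $L'$ be a cell at a later time. We say that $L$ is *$K$-linked* to $L'$ if there is no $K$-cut that is $K$-small in $L'$ and whose complement is $K$-small in $L$. This condition is internal, and it becomes stronger as $K$ grows. It has two consequences.

- **(L1)** If $L$ is $K$-linked to $L'$, then a $K$-cut that is $K$-small in $L'$ is $K$-small in $L$. This follows from (1).
- **(L2)** If $L$ is $K$-linked to $L'$ for all standard $K$, then $\gamma_L$ and $\gamma_{L'}$ exist and $\gamma_L\preceq\gamma_{L'}$. Existence follows by considering the empty cut and the full cut.

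A *station* of $A$ on $[s,t]$ is a finite set of cells at times in $[s,t)$, together with a sequence $W$ of sets such that $W_s=P_s$, $W_t=\emptyset$, and every edge leaving $W$ starts in a cell. A station on an interval extends to every larger interval, and it remains a station when edges are deleted.

The *weight* of a station is $(d,m)$, where $d$ is the largest rank of a cell and $m$ is the number of cells of that rank. Weights are ordered lexicographically. A station without cells has the least weight $\bot$. In that case, $W$ is closed, so no relation $a\preceq a'$ spans the interval.

We divide intervals internally into consecutive *blocks*, each with a station. The stations are *bounded* if one standard number bounds the numbers of their cells and the sizes of all sets involved. Initially, the blocks are single steps $[t,t+1]$, with $P_t$ as the only cell (or with no cell, if $P_t$ is empty).

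Given a bound $w=(d,m)$ on the weights, a *top cell* is a cell of rank $d$. We will repeatedly use the following observation.

- **(L3)** If $Z$ is $K$-small in a top cell $L$ of a station, then $A_Z$ has a station of weight less than $w$. It is obtained by replacing $L$ with the sets that cover $Z\cap L$.

A *$K$-run* is either one block, or a sequence of consecutive blocks with top cells $L_1,\dots,L_k$, each $K$-linked to the next.

**Lemma 3.5.** *Suppose that the blocks carry bounded stations of $A$ of weight at most $w\ne\bot$, and let $K$ be standard. Then they can be grouped into larger blocks, each consisting of a $K$-run and at most one further block. All larger blocks but the last carry bounded stations of weight less than $w$.*

*Proof.* Call $j$ a *break* if block $j$ has no top cell, or has a top cell $L$ that is $K$-linked to no top cell of block $j+1$. We claim that the union of these two blocks then has a bounded station of weight less than $w$. This is clear in the first case.

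In the second case, take a cut witnessing the failure of each of the at most $m$ links. Extend these cuts by empty sets to the left and by full sets to the right, and let $U$ be their intersection. (If there are none, let $U$ be full from the time of $L$ onward.) The complement of $U$ is $mK$-small in $L$, and $U$ is $K$-small in every top cell of block $j+1$.

Let $W^1,W^2$ be the sequences of the two stations. Take $W^1\cup U$ on block $j$ and $W^2\cap U$ on block $j+1$. These agree at the common time. An edge leaving the new sequence starts either in a cell of block $j$ and outside $U$, or in a cell of block $j+1$ and inside $U$. We may thus replace $L$ and all top cells of block $j+1$ by cells of smaller rank. This proves the claim.

Now group the blocks from left to right, ending each group one block after its first break. Up to that break, links can be followed from any top cell, so these blocks form a $K$-run. ∎

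### 3.4 Thin Cuts

Cuts obtained by induction may be very large. The next result provides cuts that are also *covered* by only $h$ neighborhoods, however large their descriptions are. This independence is what makes the main induction work.

**Proposition 3.6.** *Suppose that $[0,n]$ is good, and let $V_t$ be the set of rows at time $t$ that are incident to an edge of $A$. Call a set of columns at time $t$ thin if it is covered by at most $h$ sets $N(p)$ with $p\in V_t$. If $a\preceq a'$ on an interval of positive length, then $B$ has a cut from $N(a)$ to $N(a')$ that consists of thin sets.*

*Proof.* Every member of $a$ or $a'$ contains a row incident to an edge, since otherwise a trivial cut would separate the two types. So $N(a)$ and $N(a')$ are thin by Lemma 2.5(4).

We first put goodness in a uniform form. There is a standard $K_1\ge h$ such that, for all sets of columns $X,X'$ of size at most $k_0$ at times $s<t$:

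> **(∗)** Either $B$ has a $K_1$-cut from $X$ to $X'$, or $A$ has a $K_1$-cut from an intersection of at most $h$ sets $N(q)$ with $q\in X$ to a union of at most $h$ sets $N(q')$ with $q'\notin X'$.

Indeed, if $B$ has no such cut, there are types $b\preceq b'$ with $X\in b$ and $X'\notin b'$. Goodness gives a cut of $A$ from $N(b)$ to $N(b')$. Lemma 2.5(4) lets us shrink its first set and enlarge its last set as required. Then apply (O).

Let $A'$ be a subgraph of $A$. Call an interval *$A'$-thin* if the proposition holds on all its subintervals, with $\preceq$ computed in $A'$ and with the sets $V_t$ unchanged. This property passes to subgraphs of $A'$, holds for single steps, and is preserved by the union of two adjacent intervals. It suffices to prove the following by induction on $w$.

> For every $A'$, an interval divided into $A'$-thin blocks with bounded stations of $A'$ of weight at most $w$ is $A'$-thin.

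For $w=\bot$, every relation $a\preceq a'$ stays within two blocks. Let $w\neq\bot$. By (L2) and (O), there is a standard $K\ge K_1$ with the following property. Whenever cells $L,L'$ of consecutive blocks are $K$-linked in $A'$, the sets $\mathrm{high}(L)$ and $\mathrm{high}(L')$ have size at most $k_0$ and are joined by a thin $K$-cut of $B$. By Lemma 3.5 and the induction hypothesis, it suffices to treat a $K$-run.

Let its cells be $L_1,\dots,L_k$, at times $t_1<\dots<t_k$. Concatenation gives a thin cut $H$ of $B$ with $H_{t_j}=\mathrm{high}(L_j)$. It suffices to consider $a\preceq a'$ from $t_1$ to $t_k$. Indeed, the same argument applies to subruns, and any other subinterval differs from one of this form by at most two partial pieces, each within two blocks.

It is enough to find a thin cut of $B$ on $[t_1,t_k]$ whose first set includes $N(a)$. We can then intersect it with a cut from $N(a)$ to $N(a')$, which exists by goodness, and enlarge the last set to $N(a')$.

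Let $j$ be largest such that $A'$ has a $K_1$-cut $U$ on $[t_1,t_j]$ that contains $a$ and is $K_1$-small in $L_j$. If there is no such $j$, then $N(a)\subseteq\mathrm{high}(L_1)$, because for $q\in N(a)\setminus\mathrm{high}(L_1)$ we could take $U=(N(q))$. In this case, $H$ is the required cut.

Otherwise, (L1) shows that $U$ is $K_1$-small in all of $L_1,\dots,L_j$. Extend $U$ by full sets. By (L3) and the induction hypothesis, $[t_1,t_j]$ is $A'_U$-thin. Also, $a\preceq a'$ holds in $A'_U$. If $j=k$, we are done.

If $j<k$, then $[t_1,t_{j+1}]$ is $A'_U$-thin too. Interpolating at $t_{j+1}$, we obtain a thin cut $Z$ of $B$ on this interval that starts in $N(a)$. Apply (∗) to $N(a)$ and $\mathrm{high}(L_{j+1})$. The second alternative would give a $K_1$-cut that contains $a$ and is $h$-small in $L_{j+1}$, contrary to the choice of $j$. So $B$ has a cut $Z'$ from $N(a)$ to $\mathrm{high}(L_{j+1})$. The required cut is $Z\cap Z'$ followed by $H$. ∎

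### 3.5 All Intervals Are Good

We isolate the central step. Its hypothesis (iii) will be supplied by induction.

**Lemma 3.7.** *Consider good blocks $[T_{j-1},T_j]$ for $1\le j\le k$. Suppose that block $j$ has a cell $L_j$ of rows and a cell $M_j$ of columns. Let $H^A,H^B$ be cuts of $A,B$ on $[T_0,T_k]$. Assume the following, together with the statements obtained by swapping the sides.*

- *(i) For some standard $K$, the cut $H^A$ is $K$-small in every $L_j$.*
- *(ii) For every row $p\notin H^A$ at the time of $M_j$, the set $M_j\cap N(p)$ has smaller rank than $M_j$.*
- *(iii) Let $Z$ be a sequence of sets of rows over consecutive blocks that, for some standard $K$, is $K$-small in all but at most one of their cells $L_j$. Then the union of these blocks is good for $(A_Z,B)$.*

*Then $[T_0,T_k]$ is good.*

*Proof.* It suffices to consider $a\preceq a'$ and $b\preceq b'$ from $T_0$ to $T_k$ with $E(a,b)$. By (iii) and Lemma 3.3(3), we are done once we find a cut of $A$ that contains $a$ and is uniformly small in all but one of the $L_j$. The same holds for $B$, $b$, and the $M_j$.

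We claim that there is a standard $C$ with the following property.

> **(∗∗)** Let $j\geq 1$, and let $Z$ be a sequence of sets of columns on $[T_0,T_j]$ that is $h$-small in $M_1,\dots,M_{j-1}$. Then $B_Z$ has a $C$-cut that contains $b$ and ends in $H^B$, or $A$ has a $C$-cut that contains $a$ and is $h$-small in $L_1,\dots,L_j$.

By (iii), the interval is good for $(A,B_Z)$. If $B_Z$ has no cut of the first kind, then $b\preceq b^*$ in $B_Z$ for some $b^*$ that $H^B$ avoids. This remains true after deleting the edges that meet $H^B$. Apply Proposition 3.6, with the sides swapped, to the resulting system. We get a cut of $A$ that starts in $N(b)$, and so contains $a$. Each of its sets is covered by $h$ neighborhoods of columns outside $H^B$. By (ii), it is $h$-small in the $L_i$. The pairs $(j,Z)$ form an internal set, so (O) gives a bound $C$ that does not depend on $Z$. We choose $C$ so that the swapped version of (∗∗) holds too.

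Let $j\ge0$ be largest such that $A$ has a $C$-cut $U$ on $[T_0,T_j]$ that contains $a$ and is $h$-small in $L_1,\dots,L_j$. If $j=k$, we are done. Otherwise, extend $U$ by full sets to $T_{j+1}$ and apply the swapped version of (∗∗) to it.

Suppose that $A_U$ has a cut that contains $a$ and ends in $H^A$. Intersect it with $U$ and continue with $H^A$. The result is a cut of $A$ that is uniformly small in all $L_i$ with $i\ne j+1$, and we are done.

Otherwise, $B$ has a cut $Z$ that contains $b$ and is $h$-small in $M_1,\dots,M_{j+1}$. Apply (∗∗) to $Z$. Its second alternative contradicts the choice of $j$. So $B_Z$ has a cut that contains $b$ and ends in $H^B$. Intersect it with $Z$ and continue with $H^B$. This cut of $B$ is uniformly small in all $M_i$. ∎

**Proposition 3.8.** *Every interval of an $h$-stable system is good.*

*Proof.* We prove the following for all systems, by induction on the pair $(w_A,w_B)$ in the product order.

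> An interval divided into good blocks, with bounded stations of $A$ and $B$ of weights at most $w_A$ and $w_B$, is good.

The proposition follows by taking single steps as blocks. If a weight is $\bot$, the statement is immediate. Assume that neither is.

By (L2), goodness of two adjacent blocks, and (O), there is a standard $K_1$ with the following property. Whenever cells $L,L'$ of consecutive blocks are $K_1$-linked in one graph, the other graph has a $K_1$-cut from $\mathrm{high}(L)$ to $\mathrm{high}(L')$.

We need a second constant. Consider four consecutive blocks with cells $L_1,\dots,L_4$ and $M_1,\dots,M_4$. Let $H^A,H^B$ be $K_1$-cuts on their union such that $H^A$ passes through the sets $\mathrm{high}(M_i)$ and $H^B$ through the sets $\mathrm{high}(L_i)$. There is a standard $K_2\ge K_1$ such that, if both sequences of cells are $K_2$-linked, then the following holds, and so does its swapped version:
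$$\text{if $H^B$ is not $K_1$-small in $M_1$, then $H^A$ is not $K_1$-small in $L_4$.}\tag{2}$$

By (O), it suffices to check this when the links hold for all standard $K$. Then $\gamma_{M_1}$ contains the corresponding set of $H^B$. Interpolate $\gamma_{M_1}\preceq b\preceq\gamma_{M_3}$ at the time of $L_2$. As $H^B$ is a cut through $\mathrm{high}(L_2)$, we have $E(\gamma_{L_2},b)$. Interpolate $\gamma_{L_2}\preceq a\preceq\gamma_{L_4}$ at the time of $M_3$. The four blocks form a good interval, so $E(a,\gamma_{M_3})$. Thus $a$, and hence $\gamma_{L_4}$, contains the corresponding set of $H^A$. This proves (2).

Apply Lemma 3.5 with $K_2$, first to $A$ and then, within each run, to $B$. By the induction hypothesis, it suffices to treat a sequence of blocks that is a $K_2$-run for both graphs. Let its top cells be $L_j$ and $M_j$. Concatenation gives a $K_1$-cut $H^A$ through the sets $\mathrm{high}(M_j)$ and a $K_1$-cut $H^B$ through the sets $\mathrm{high}(L_j)$. After discarding the first and last block, both are defined throughout.

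By (L1), the indices $j$ for which $H^A$ is $K_1$-small in $L_j$ form an initial segment. The same holds for $H^B$ and $M_j$. By (2), the two segments differ by at most three indices. So the interval consists of a first part on which both cuts are $K_1$-small in these cells, at most three further blocks, and a last part. By (1), the complements of both cuts are $K_1$-small in the cells of the last part.

Lemma 3.7 applies to the first part. Hypothesis (ii) is the definition of $\mathrm{high}$, and (iii) follows from (L3) and the induction hypothesis.

The lemma also applies to the last part in the dual system, with the complements of $H^A$ and $H^B$. Here (ii) holds because $M_j\setminus N(p)$ has smaller rank than $M_j$ for $p\in\mathrm{high}(M_j)$. Hypothesis (iii) is unchanged by duality. Hence all parts are good, and so is their union. ∎

*Proof of Theorem 3.2.* Let $\psi(K)$ be the arithmetical sentence expressing the theorem for the given $h$ and $K$. It is monotone in $K$. By Proposition 3.8, every instance in our model has a cut as required. Hence $\psi(K)$ holds in the model for some standard $K$; otherwise, overspill would give an instance without a $K$-cut for some nonstandard $K$.

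The model was an arbitrary nonstandard model of Peano arithmetic. By compactness, Peano arithmetic proves $\psi(K)$ for some $K$. This sentence is then true, and $K$ can be found by searching for a proof. ∎

## 4 Closure Properties

We return to standard mathematics. We first pass from two graphs to one unambiguous graph, and then apply the result to automata.

### 4.1 Unambiguous Graphs

**Definition 4.1.** An *unambiguous graph* is a layered graph, possibly infinite, with layers $V_0,\dots,V_n$, sets $I\subseteq V_0$ and $F\subseteq V_n$, and a symmetric *conflict relation* $\sim$ on each layer, such that:

1. distinct vertices of $I$ are related, and so are distinct successors of one vertex;
2. if $p\sim q$, then every successor of $p$ is related to every successor of $q$;
3. no two vertices of $F$, equal or not, are related.

A set is *$K$-simple* if it is a Boolean combination of $K$ sets, each of which is a singleton or a neighborhood for $\sim$.

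**Theorem 4.2.** *From $h$, one can compute $K$ with the following property. If an unambiguous graph has $h$-stable conflict relations and no path from $I$ to $F$, then it has a closed sequence of $K$-simple sets that includes $I$ and is disjoint from $F$.*

*Proof.* Suppose first that the graph is finite. Add a root with edges to $I$, and a sink with edges from $F$, each in a new layer with an empty conflict relation.

Let $\pi$ be a path from the root. An *exit* of $\pi$ is an edge that starts on $\pi$ and is not an edge of $\pi$. The *cost* of a set of exits is the least $K$ such that some closed sequence of $K$-simple sets contains their endpoints and misses the sink. Costs are finite and subadditive.

Let $\theta$ be the constant of Theorem 3.2 for $h+2$. We claim that, of two disjoint sets $G_1,G_2$ of exits, one has cost at most $\theta$.

To see this, add a marked copy of $\pi$ to the graph. Let $A$ consist of the original edges, the marked path, and the exits in $G_1$, redirected to start on the marked path. Define $B$ in the same way from $G_2$. Let $E$ be $\sim$ on the underlying vertices, except that each marked vertex is also related to itself. Conditions 1 and 2, together with $G_1\cap G_2=\emptyset$, make this a system. It is $(h+2)$-stable. The marked root is related to itself, and the sink is not. Theorem 3.2 gives a cut of $A$ or $B$. Its restriction to unmarked vertices proves the claim.

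Now construct $\pi$ from the root, extending it as long as an edge out of its last vertex has cost greater than $\theta$. By the claim, there is never more than one such edge. In the end, each single exit has cost at most $\theta$.

If the set of all exits has cost greater than $\theta$, choose a minimal subset with this property. It has cost at most $2\theta$, and the remaining exits have cost at most $\theta$ by the claim. So all exits together have cost at most $3\theta$. Adding the vertices of $\pi$ gives the required sequence, with $K=3\theta+1$.

For an infinite graph, apply this to all finite induced subgraphs. Take the pointwise limit of the resulting sequences along an ultrafilter that eventually includes each vertex. A limit of singletons is a singleton or empty. A limit of neighborhoods is the neighborhood of a type, so it has size at most $k_0$ by Lemma 2.5(2). The limit sequence is closed, includes $I$, misses $F$, and consists of $k_0(3\theta+1)$-simple sets. ∎

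### 4.2 Automata

In each application, the complement guesses the closed sequence. The *conflict graph* of a finite automaton joins two distinct states if they are reachable by a common word.

**Theorem 4.3.** *For every $h$, there is $K$ such that the following holds. If a trim unambiguous finite automaton with $n$ states has an $h$-stable conflict graph, then its complement is recognized by a nondeterministic automaton with at most $2^{2^K}(2n)^K$ states.*

*Proof.* The runs on any word form an unambiguous graph. Take the $K$-simple sets as states. A set is initial if it includes the initial states, and final if it has no final state. There is an $a$-transition from $U$ to $U'$ if all $a$-successors of $U$ lie in $U'$. An accepting run certifies that the original automaton rejects, and Theorem 4.2 provides such a run for every rejected word. ∎

**Theorem 4.4.** *Over a stable data domain, the complement of the language of an unambiguous register automaton is recognized by a register automaton.*

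*Proof.* Take the reachable configurations as vertices. Relate two configurations if two distinct runs on a common word end in them. The conditions of Definition 4.1 hold for every input word. The relation is invariant under automorphisms, so it is definable, and hence $h$-stable for some $h$.

A $K$-simple set is described by a finite amount of control information and $K$ configurations, and so it can be stored in registers. The conditions in the previous proof are first-order conditions on these descriptions and the input letter. They define the required automaton. ∎

**Theorem 4.5.** *Given an unambiguous fresh-register automaton, one can compute a fresh-register automaton for its complement.*

*Proof.* Let the automaton have at most $k$ registers. Fix a rejected word, with histories $H_0,\dots,H_n$. Let $V_t$ consist of the configurations reachable on *some* word with history $H_t$. Relate two of them if two distinct runs on such a word end in them. With the transitions on the given word as edges, this is an unambiguous graph.

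Both $V_t$ and its conflict relation are invariant under the permutations of $D$ that preserve $H_t$. They are therefore defined by quantifier-free formulas over equality and $H$. There are finitely many such formulas. A half-graph for one of them embeds in the structure in which $H$ is infinite and co-infinite, and this structure is stable and has a decidable theory. Thus we can compute one $h$ that works for all words and all $t$.

Theorem 4.2 gives a closed sequence of $K$-simple sets. Each is defined by a quantifier-free formula over equality and $H$ with at most $Kk$ parameters. The new automaton guesses these formulas and keeps their parameters in registers.

Inclusion of the initial configurations, closure under a letter, and disjointness from the final configurations are first-order conditions on $(D,H)$. Their truth depends only on the quantifier-free type of the parameters and the letter, and on $|H|$ up to a computable threshold. The automaton counts up to that threshold by testing freshness, so it can check all three conditions. ∎

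**Corollary 4.6.** *Every Boolean combination of languages of unambiguous fresh-register automata is effectively recognized by a fresh-register automaton. It is decidable whether the language of an arbitrary fresh-register automaton is included in such a combination.*

*Proof.* Push negations to the given languages, apply Theorem 4.5, and use the usual constructions for union and intersection. Inclusion reduces to emptiness. Emptiness is decidable because, for $k$ registers, the state, the quantifier-free type of the registers, and $\min(|H|,2k+1)$ determine a finite bisimulation quotient. ∎

By Example 2.3, this Boolean class contains all session languages. It also contains the languages of deterministic fresh-register automata and of unambiguous register automata over equality.

## 5 Unstable Domains

We now show that stability is necessary. The proof rests on a family of finite graphs defined from an order.

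Given an undirected graph $\sim$ without loops, a *table* is a set of pairs of vertices, written $p\to p'$. Two distinct pairs $p\to p'$ and $q\to q'$ are *compatible* if $p=q$ or $p\sim q$ implies $p'\sim q'$. A table is *valid* if its distinct pairs are compatible. A sequence of tables is a layered graph, so we can speak of its paths and closed sequences.

### 5.1 A Family of Graphs

Fix $m\ge1$. We first define *nodes*.

- At level $0$, there are a row $r$ and columns $c,\bar c$.
- At each level $1,\dots,2m$, there are rows $u_0,u_1,x_0,x_1$ and columns $v_0,v_1,y_0,y_1$. The nodes $u_i,v_i$ are *positive*, and the nodes $x_i,y_i$ are *negative*.
- There are isolated *storage* nodes $z_1,\dots,z_m$.

Distinct rows are adjacent, and so are distinct columns. A row and a column at different levels are adjacent if the one at the higher level is positive. Within a level, the only edges between rows and columns are $r\sim c$, $u_i\sim v_i$, and $x_i\sim y_i$.

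The graph $G_m$ has a vertex $(v,i)$ for each node $v$ and each $i<4m$, and two isolated vertices $\mathit{in}$ and $\mathit{out}$. Two distinct vertices $(v,i),(v',i')$ are adjacent if their nodes are equal or adjacent.

**Lemma 5.1.** *Let $\mathcal F$ be a family of fewer than $2^{m-1}$ sets of vertices of $G_m$. There is a sequence of valid tables with no path from $\mathit{in}$ to $\mathit{out}$, such that every closed sequence of members of $\mathcal F$ that starts with a set containing $\mathit{in}$ ends with a set containing $\mathit{out}$.*

*Proof.* Divide the indices into $2m$ pairs. Let $X$ contain one random index from each pair, and let $Y$ be its complement. Say that a node $v$ is *on* in $U$ if $U$ contains more than half of $\{v\}\times Y$, and *off* otherwise.

If $U$ misses a vertex of $v$ in at least $m$ pairs, then it includes $\{v\}\times X$ with probability at most $2^{-m}$. So we can fix $X$ such that, for $U\in\mathcal F$ and $v\in\{r,\bar c\}$,
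$$\{v\}\times X\subseteq U\ \text{ implies that $v$ is on in $U$.}\tag{3}$$

We use two operations on nodes. A *move* is a valid table on nodes. It is implemented by replacing each $v\to v'$ with the pairs $(v,i)\to(v',i)$ for $i\in Y$. The resulting table is valid, and it makes $v'$ on if $v$ was on.

A *merge* of $v$ into $v'\in\{r,\bar c\}$ keeps a set $Z$ of nodes with $v,v'\in Z$. It requires that each node of $Z$ that is equal or adjacent to $v$ be equal or adjacent to $v'$. It is implemented by one table for each $i\in Y$. This table consists of the identity on $Z\times Y$ and the pairs $(v,i)\to(v',j)$ for $j\in X$, and it is valid. Nodes of $Z$ stay on. By (3), a merge makes $v'$ on if $v$ was on.

*Claim.* Let $\ell\le 2m$ and $\mathcal F_1,\mathcal F_2\subseteq\mathcal F$ with $|\mathcal F_1|\,|\mathcal F_2|<2^\ell$. There is a sequence $g$ of moves and merges that keeps all storage nodes and all nodes above level $\ell$, and has two properties:

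- in a closed sequence from $\mathcal F_1$, if $r$ is on at the start, then $r$ is on at the end;
- in a closed sequence from $\mathcal F_2$, if $c$ is on at the start, then $\bar c$ is on at the end.

We leave the identity on the kept nodes implicit. It causes no incompatibility, because our operations take rows to rows and columns to columns, and a higher node treats all lower rows alike and all lower columns alike.

For $\ell=0$, one family is empty. We use the move $r\to r$ or $c\to\bar c$, whichever serves the other family.

For $\ell>0$, we use the nodes of level $\ell$. Choose $\beta\in\{0,1\}$ so that the family $\mathcal F_1'$ of sets in $\mathcal F_1$ with $u_\beta$ on and $u_{1-\beta}$ off has at most $|\mathcal F_1|/2$ members. Choose $\delta$ and $\mathcal F_2'$ likewise, with $y_\delta$ on and $y_{1-\delta}$ off. By induction, take $g_1$ for $(\mathcal F_1',\mathcal F_2)$ and $g_2$ for $(\mathcal F_1,\mathcal F_2')$. Let $g$ consist of the following steps.

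1. Move $r\to r$, $r\to u_\beta$, $c\to c$, $c\to v_\beta$.
2. Apply $g_1$.
3. Move $r\to x_\delta$, $u_{1-\beta}\to r$, $\bar c\to c$, $v_\beta\to y_\delta$.
4. Apply $g_2$.
5. Merge $x_\delta$ into $r$ and $y_{1-\delta}$ into $\bar c$, keeping these four nodes.

Step 1 is valid since its four targets are pairwise adjacent. In step 3, the only adjacent row–column pairs of sources are $(r,v_\beta)$ and $(u_{1-\beta},\bar c)$, and their targets are adjacent. In step 5, neither of the two rows is adjacent to either of the two columns.

Consider a closed sequence from $\mathcal F_1$ in which $r$ starts on and ends off. Then $r$ and $x_\delta$ are off after $g_2$. By the choice of $g_2$, the node $r$ is off before $g_2$. So $u_{1-\beta}$ is off throughout $g_1$, while $u_\beta$ is on. The sets used during $g_1$ therefore lie in $\mathcal F_1'$, and $r$ is on after $g_1$. This makes $x_\delta$ on throughout $g_2$, a contradiction.

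Consider a closed sequence from $\mathcal F_2$ in which $c$ starts on. After $g_1$, both $\bar c$ and $v_\beta$ are on. So $c$ is on before $g_2$, and $y_\delta$ is on throughout $g_2$. If $\bar c$ ends off, then $y_{1-\delta}$ is off throughout $g_2$. The sets used there lie in $\mathcal F_2'$, which makes $\bar c$ on, a contradiction. This proves the claim.

Take $g$ for $\ell=2m$ and $\mathcal F_1=\mathcal F_2=\mathcal F$. Start with the table that sends $\mathit{in}$ to all of $\{r\}\times X$. By (3), this makes $r$ on. Then, for $j=1,\dots,m$, do the following, keeping the storage nodes already filled:

- move $r\to r$, $r\to c$;
- apply $g$;
- move $r\to r$, $\bar c\to z_j$.

The last move is valid because $r\not\sim\bar c$. At the end, all $z_j$ are on.

Choose $i_1,\dots,i_m\in Y$ at random. A set in which all $z_j$ are on misses all vertices $(z_j,i_j)$ with probability less than $2^{-m}$. Fix a choice that no such member of $\mathcal F$ misses. The last table sends these pairwise nonadjacent vertices to $\mathit{out}$.

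Every closed sequence as in the statement now ends with a set containing $\mathit{out}$. On the other hand, every path from $\mathit{in}$ stops after one edge, since the second table has no source with an index in $X$. ∎

### 5.2 The Classification

**Theorem 5.2.** *Let the data domain be homogeneous in a finite relational signature. The complement of every unambiguous register automaton is recognized by a register automaton if, and only if, the domain is stable.*

*Proof.* One direction is Theorem 4.4. Suppose that the domain is unstable, and let $\alpha\geq 1$ bound the arities in its signature.

For every $n$, one fixed formula linearly orders some $n$ tuples of a fixed length. Lexicographic comparison then orders $n^{\alpha+1}$ longer tuples, which together use $O(n)$ data values. Use these tuples to name the levels, storage positions, and indices of $G_m$, where $m=\lfloor n^{\alpha+1}/4\rfloor$.

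Adjacency in $G_m$ depends only on the kinds of the nodes and on comparisons of these names. It is thus given by formulas that do not depend on $n$. Apply these formulas to all tuples, symmetrize, and remove loops. We obtain a definable graph $G$ that contains each such $G_m$ as an induced subgraph, using $O(n)$ data values.

Let $\mathcal U$ be the following register automaton. It reads a sequence of tables over $G$, each spelled out as a list of pairs followed by a separator. It starts at $\mathit{in}$ and accepts at $\mathit{out}$. At vertex $p$, it guesses $p'$ and scans the next table. It checks deterministically that $p\to p'$ occurs there and is compatible with every other pair listed. Once two runs differ, they are at adjacent, hence distinct, vertices after every table. So $\mathcal U$ is unambiguous. On valid tables, it accepts exactly when there is a path from $\mathit{in}$ to $\mathit{out}$.

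Suppose that a register automaton recognizes the complement of $\mathcal U$. Restrict its inputs to the $O(n)$ values used by $G_m$, and identify configurations under the automorphisms that fix these values. By homogeneity, this gives a finite automaton with $2^{O(n^\alpha)}$ states that accepts the same restricted words.

For each of its states $z$, let $U_z$ be the set of vertices reachable from $\mathit{in}$ on some sequence of valid tables over $G_m$ that can lead to $z$. An accepting run on valid tables then gives a closed sequence of sets $U_z$. Its first set contains $\mathit{in}$, and its last set does not contain $\mathit{out}$.

For large $n$, there are fewer than $2^{m-1}$ sets $U_z$. Lemma 5.1 provides a word that $\mathcal U$ rejects and that has no such closed sequence. The supposed complement rejects this word too, a contradiction. ∎

## 6 Conclusion

Half-graphs are the obstruction to complementing unambiguous automata. When the conflicts between runs exclude them, rejection has a certificate of bounded size at every position. This gives complementation over all stable data domains, complementation in the presence of fresh values, and a polynomial bound for finite automata. When a finitely homogeneous domain defines arbitrarily large half-graphs, complementation fails.

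Several questions remain. We have not shown that the complement can be made unambiguous, and our proof gives no useful bound on the constant in Theorem 3.2. It would also be interesting to extend that theorem from graphs to linear maps. This would bear on the conjecture of [3] that unambiguous register automata recognize exactly the data languages of constant communication complexity.
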